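\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Elementary converses of $L^2$-estimates]
{Elementary proofs of the $L^p$-characterizations of plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Ning and Wang proved that a weight for which H\"ormander's estimate holds
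with its sharp constant is plurisubharmonic. We derive their theorem from
Taylor's formula and two Gaussian integrals. We also give short proofs of its
extension to continuous weights and of their other three characterizations.
\end{abstract}

\maketitle

\section{Introduction}

H\"ormander's $L^2$-estimate for $\dbar$ \cite{Hor65} and the extension theorem
of Ohsawa and Takegoshi \cite{OT} both assume a plurisubharmonic weight. Deng,
Ning and Wang \cite{DNW} showed that suitable forms of the conclusions force
this assumption. The purpose of this note is to prove their results by more
elementary arguments. We begin with the properties in question.

Throughout, $D$ is a domain in $\mc^n$. A \emph{test pair} $(f,\psi)$ consists
of a smooth $\dbar$-closed $(0,1)$-form $f$ with compact support in $D$ and a
smooth strictly plurisubharmonic function $\psi$ on $D$. Positive constants
$C_m$ are called \emph{subexponential} if $(\log C_m)/m\to0$.

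\begin{defn}[\cite{DNW}]\label{def}
Let $\phi:D\to[-\infty,+\infty)$ be upper semi-continuous, let $p>0$, and let
$\omega$ be a continuous real $(1,1)$-form on $D$. Conditions (1) and (2) are
imposed only when their right hand sides are finite.
\begin{itemize}
\item[(1)] $\phi$ has \emph{the optimal $L^2$-estimate property relative to
$\omega$} if each test pair with $i\ddbar\psi+\omega>0$ on $\supp f$ admits a
solution of $\dbar u=f$ on $D$ such that
$$\int_D|u|^2e^{-\phi-\psi}\le\int_D|f|^2_{i\ddbar\psi+\omega}e^{-\phi-\psi}.$$
\item[(2)] $\phi$ has \emph{the multiple coarse $L^p$-estimate property} if,
for some subexponential $C_m$, each test pair and each $m\ge1$ admit a solution
of $\dbar u=f$ on $D$ such that
$$\int_D|u|^pe^{-m\phi-\psi}\le C_m\int_D|f|^p_{i\ddbar\psi}e^{-m\phi-\psi}.$$
\item[(3)] $\phi$ has \emph{the optimal $L^p$-extension property} if, whenever
$\phi(w)>-\infty$ and $P\subset D$ is a cylinder centered at $w$, some
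$f\in\mathcal O(P)$ satisfies $f(w)=1$ and
$$\frac1{|P|}\int_P|f|^pe^{-\phi}\le e^{-\phi(w)}.$$
Here $|P|$ is the volume, and a cylinder centered at $w$ is the image of a set
$\{|z_1|<r,\ |z_2|^2+\dots+|z_n|^2<s^2\}$ under $z\mapsto w+Az$ with $A$ unitary.
\item[(4)] $\phi$ has \emph{the multiple coarse $L^p$-extension property} if,
for some subexponential $C_m$, whenever $\phi(w)>-\infty$ and $m\ge1$, some
$f\in\mathcal O(D)$ satisfies $f(w)=1$ and
$$\int_D|f|^pe^{-m\phi}\le C_me^{-m\phi(w)}.$$
\end{itemize}
\end{defn}

The main theorem is the following. It is \cite[Theorem 1.2]{DNW}, and the case
$\omega=0$ is \cite[Theorem 1.1]{DNW}.

\begin{thm}\label{thm:main}
If $\phi\in\mathcal C^2(D)$ has the optimal $L^2$-estimate property relative to
$\omega$, then $i\ddbar\phi\ge\omega$ on $D$.
\end{thm}

The proof in \cite{DNW} dualizes the estimate, inserts a Bochner type identity,
and localizes the resulting inequality. It differentiates the inverse matrix of
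$i\ddbar\psi+\omega$, so $\omega$ is first taken to be $\mathcal C^1$. The
version for vector bundles in \cite{DNWZ} also rests on a Bochner type identity.

We keep from \cite{DNW} the test form $\dbar(\chi\bar z_1)$ and the
concentrating term $s|z|^2$, but we subtract the Taylor polynomial of $\phi$
from $\psi$. The total weight is then almost Gaussian. For a Gaussian weight it
is classical that $\bar z_1$ is the smallest solution of $\dbar u=d\bar z_1$,
so both sides of the estimate can simply be computed. The proof needs no adjoint
operator, no integration by parts and no derivative of $\omega$. It is contained
in \S\ref{ss:main} and is independent of the later sections.

It was asked in \cite{DNW} whether continuity of $\phi$ is enough. The next
statement says that it is.

\begin{thm}\label{thm:cont}
If a continuous function $\phi:D\to\mr$ has the optimal $L^2$-estimate property
relative to $\omega$, then $i\ddbar\phi\ge\omega$ in the sense of currents.
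\end{thm}

For $\omega=0$, with the estimate assumed for a larger class of data, this is
due to Liu \cite{Liu1}, who adapted B\l ocki's proof of the optimal extension
theorem \cite{Bl}. The later proofs of Liu \cite{Liu2}, Zhang \cite{Zh} and Liu
and Zhang \cite{LZ} go as follows. They transfer the estimate to complex lines,
as in \cite{LXYZ}, show that it survives convolution of $e^\phi$, and then
apply the Bochner argument to the smoothed weight. The papers
\cite{Liu2,LZ} also cover singular metrics on vector bundles, which we do not
consider.

We use two ideas found in these works: concentration on a line by a Gaussian
factor, and the linearity in $e^\phi$ of the dual estimate in one variable. The
simplification is to let $e^{-\psi}$ tend to the mollifier itself. The
Cauchy--Schwarz inequality then says directly that the mollification of
$e^\phi$ is subharmonic. Neither a restriction theorem nor the smooth case is
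needed.

\begin{thm}\label{thm:coarse}
If a continuous function $\phi:D\to\mr$ has the multiple coarse $L^p$-estimate
property for some $p>0$, then $\phi$ is plurisubharmonic.
\end{thm}

Berndtsson \cite{Ber} proved a result of this type in one variable. Hosono and
Inayama \cite{HI} treated $p=2$ and H\"older continuous $\phi$, and
\cite[Theorem 1.3]{DNW} is the case $p>1$. The last two proofs first establish
property (4), by taking weak limits of solutions. We borrow their cut-off and
logarithmic weight, but keep both fixed and contradict the maximum principle on
a disc, in the spirit of \cite{Ber}. Since no weak limit is taken, every $p>0$
is allowed.

\begin{thm}\label{thm:ext}
Let $\phi:D\to[-\infty,+\infty)$ be upper semi-continuous. If, for some $p>0$,
it has the optimal or the multiple coarse $L^p$-extension property, then $\phi$
is plurisubharmonic.
\end{thm}

This combines \cite[Theorems 1.4 and 1.5]{DNW}. The optimal case goes back to
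Guan and Zhou \cite{GZ}, and the coarse case, with the device of taking $m$-th
roots, to Deng, Wang, Zhang and Zhou \cite{DWZZ}. The known proof of the optimal
case is already short, and ours is only a variant of it, included for
completeness. The coarse case again follows from the maximum principle.

\begin{rem}
Our proofs do not use that $D$ is connected. Hence, as in \cite{DNW}, Theorems
\ref{thm:main} and \ref{thm:cont} with $\omega=0$, and Theorem
\ref{thm:coarse}, extend to an upper semi-continuous $\phi$ for which
$Z=\phi^{-1}(-\infty)$ is closed and the hypotheses hold on $D\setminus Z$.
Indeed, the mean value inequality is trivial at points of $Z$.
\end{rem}

\section{Plurisubharmonicity from $L^p$-estimates of $\dbar$}

We write $\beta=i\ddbar|z|^2$, $B_r=\{|z|<r\}$ and $z=(z_1,z')$, where $z'$ is
absent if $n=1$. If $\theta=i\sum\theta_j\,dz_j\wedge d\bar z_j>0$, then
$|f|^2_\theta=\sum|f_j|^2/\theta_j$, and $|f|_\theta$ decreases when $\theta$
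increases. All the properties in Definition \ref{def} are invariant under
translations and unitary maps. If $v$ is smooth and $\dbar u=\dbar v$ in the
sense of distributions, then $u-v$ is holomorphic, so $u$ is smooth.

\subsection{The optimal $L^2$-estimate property for $\mathcal C^2$ weights}
\label{ss:main}

\begin{thm}[= Theorem \ref{thm:main}]
If $\phi\in\mathcal C^2(D)$ has the optimal $L^2$-estimate property relative to
$\omega$, then $i\ddbar\phi\ge\omega$ on $D$.
\end{thm}

\begin{proof}
Fix a point of $D$. We may assume that it is $0$ and that
$$i\ddbar\phi(0)-\omega(0)=i\sum_j\lambda_j\,dz_j\wedge d\bar z_j,
\qquad\lambda_1\le\dots\le\lambda_n.$$
We must show that $\lambda_1\ge0$. Let $T$ be the second order Taylor
polynomial of $\phi$ at $0$. Given $\eps>0$, choose $B_{2r}\subset D$ on which
$|\phi-T|\le\eps|z|^2$ and $\omega\ge\omega(0)-\eps\beta$. Take
$\chi\in\mathcal C_c^\infty(B_{2r})$ equal to $1$ on $B_r$, and put
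$$f=\dbar(\chi\bar z_1),\qquad\psi=s|z|^2-T.$$
For large $s$, $\psi$ is strictly plurisubharmonic on $\mc^n$, and on $B_{2r}$
$$(s-\eps)|z|^2\le\phi+\psi\le(s+\eps)|z|^2,\qquad
i\ddbar\psi+\omega\ge i\sum_j(s-\lambda_j-\eps)\,dz_j\wedge d\bar z_j\ge\beta.$$

Let $u$ be the solution given by the hypothesis. On $B_r$ we have $f=d\bar z_1$
and $u=\bar z_1+h$ with $h\in\mathcal O(D)$, so
$|u|^2\ge|z_1|^2+2\re(z_1h)$. The holomorphic function $z_1h$ vanishes at $0$,
so it has mean zero on each sphere about $0$. Therefore
\begin{align*}
\int_{B_r}|z_1|^2e^{-(s+\eps)|z|^2}
&\le\int_{B_r}|u|^2e^{-(s+\eps)|z|^2}\le\int_D|u|^2e^{-\phi-\psi}\\
&\le\frac1{s-\lambda_1-\eps}\int_{B_r}e^{-(s-\eps)|z|^2}
+\int_{B_{2r}\setminus B_r}|f|_\beta^2\,e^{-(s-\eps)|z|^2}.
\end{align*}
As $s\to\infty$, the last integral is exponentially small, and so is the error
made by replacing $B_r$ with $\mc^n$ in the two Gaussian integrals. Since
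$\int_{\mc^n}e^{-t|z|^2}=\pi^nt^{-n}$ and
$\int_{\mc^n}|z_1|^2e^{-t|z|^2}=\pi^nt^{-n-1}$, we get, for some $c>0$,
$$\frac1{(s+\eps)^{n+1}}\le\frac1{(s-\lambda_1-\eps)(s-\eps)^n}+O(e^{-cs}).$$
After multiplication by $s^{n+1}$ this reads
$$1-\frac{(n+1)\eps}s\le1+\frac{\lambda_1+(n+1)\eps}s+O(s^{-2}).$$
Thus $\lambda_1\ge-2(n+1)\eps$, and $\eps>0$ was arbitrary.
\end{proof}

\subsection{The optimal $L^2$-estimate property for continuous weights}

The remaining proofs use the textbook description of subharmonic functions by
harmonic majorants. A \emph{disc} means a round disc in a complex line.

\begin{lem}\label{lem}
An upper semi-continuous function $\phi:D\to[-\infty,+\infty)$ is
plurisubharmonic if either of the following holds for every holomorphic
polynomial $g$ on $\mc^n$.
\begin{itemize}
\item[(a)] For every disc $\Delta\Subset D$, the inequality $\phi<\re g$ on
$\partial\Delta$ implies $\phi\le\re g$ on $\Delta$.
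\item[(b)] The function $e^{\phi-\re g}$ is subharmonic on the intersection of
$D$ with every complex line.
\end{itemize}
\end{lem}

\begin{proof}
By adding small constants to $g$, we may replace $<$ with $\le$ in (a). It then
becomes the criterion \cite[Theorem 1.6.3(i)]{Hor90} for subharmonicity on each
line. By the maximum principle, (b) implies (a).
\end{proof}

\begin{thm}[= Theorem \ref{thm:cont}]
If a continuous function $\phi:D\to\mr$ has the optimal $L^2$-estimate property
relative to $\omega$, then $i\ddbar\phi\ge\omega$ in the sense of currents.
\end{thm}

\begin{proof}
Let $B\Subset D$ be a ball and $q$ a real quadratic polynomial with
$i\ddbar q\le\omega$ on $B$. Given $\eps>0$, we can also arrange
$i\ddbar q\ge\omega-\eps\beta$ on a small ball about any given point. So it
suffices to prove that $\phi-q$ is plurisubharmonic on $B$. By Lemma
\ref{lem}(b), we need only show that
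$$W=e^{\phi-q-\re g}$$
is subharmonic on complex lines in $B$, for each holomorphic polynomial $g$.

Let $r>0$ be so small that $r^{-2}\beta>i\ddbar q$. On
$\Delta=\{\zeta\in\mc:|\zeta|<r\}$ put
$$\sigma(\zeta)=\sum_{j\ge1}|\zeta/r|^{2j}=\frac{|\zeta|^2}{r^2-|\zeta|^2},
\qquad\rho=e^{-\sigma}.$$
Extended by zero, $\rho$ is a constant multiple of the standard mollifier on
$\mc$. We claim that, after any translation and unitary change of coordinates
for which $\Delta\times\{0\}\Subset B$,
\begin{equation}\label{eq:claim}
\int_\Delta W(\zeta,0)\,\rho_{\zeta\bar\zeta}\ge0.
\end{equation}
This says that the mollification of $W$ along any complex line is subharmonic.
Letting $r\to0$ then proves the theorem.

To prove \eqref{eq:claim}, let $a\in\mathcal C_c^\infty(\Delta)$ be real and put
$v=a*\frac1{\pi\zeta}$, so that $v_{\bar\zeta}=a$. Choose
$P=\Delta\times\{|z'|<\delta\}\Subset B$ and $\chi\in\mathcal C_c^\infty(B)$
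equal to $1$ on $P$. Functions of $\zeta$ are regarded as functions of $z_1$.
The form $f=\dbar(\chi v)$ equals $a\,d\bar z_1$ on $P$.

Let $\sigma_k$ be the $k$-th partial sum of the series $\sigma$, a polynomial
on $\mc$. With $dV$ the Lebesgue measure, put
$$\psi_k=\sigma_k+k|z'|^2,\qquad d\nu_k=(k/\pi)^{n-1}e^{-k|z'|^2}\,dV.$$
For $k\ge r^{-2}$ we have $i\ddbar\psi_k\ge r^{-2}\beta$. Hence
$\psi=\psi_k-q-\re g$ is strictly plurisubharmonic on $\mc^n$, and
$i\ddbar\psi+\omega\ge i\ddbar\psi_k$ on $B$. Since $\rho\le e^{-\sigma_k}$,
the hypothesis gives a solution of $\dbar u_k=f$ with
$$\int_P|u_k|^2W^{-1}\rho\,d\nu_k\le
I_k:=\int_B|f|^2_{i\ddbar\psi_k}W^{-1}e^{-\sigma_k}\,d\nu_k.$$
Integrating by parts in $z_1$ and applying the Cauchy--Schwarz inequality, we
obtain
\begin{equation}\label{eq:cs}
\Big(\int_Pa\rho\,d\nu_k\Big)^2
=\Big|\int_Pu_k\,\sigma_{\bar\zeta}\,\rho\,d\nu_k\Big|^2
\le I_k\int_PW|\sigma_\zeta|^2\rho\,d\nu_k.
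\end{equation}

Now substitute $z'=y/\sqrt k$ and let $k\to\infty$. The integrands in
\eqref{eq:cs} and in $I_k$ are bounded uniformly in $k$, and
$e^{-\sigma_k}\le e^{-k}$ outside $\Delta$. Dominated convergence therefore
gives, with $W=W(\zeta,0)$,
$$\Big(\int_\Delta a\rho\Big)^2\le
\int_\Delta\frac{a^2\rho}{W\sigma_{\zeta\bar\zeta}}\
\int_\Delta W|\sigma_\zeta|^2\rho.$$
As $1/(W\sigma_{\zeta\bar\zeta})$ is bounded, this extends by density to all
real $a\in L^2(\Delta,\rho)$. We may take $a=W\sigma_{\zeta\bar\zeta}$, because
$\sigma_{\zeta\bar\zeta}$ grows only like a power of $(r-|\zeta|)^{-1}$. The
result is
$$\int_\Delta W\sigma_{\zeta\bar\zeta}\,\rho\le\int_\Delta W|\sigma_\zeta|^2\rho.$$
Since $\rho_{\zeta\bar\zeta}=(|\sigma_\zeta|^2-\sigma_{\zeta\bar\zeta})\rho$,
this is \eqref{eq:claim}.
\end{proof}

\subsection{The multiple coarse $L^p$-estimate property}

Recall that for $p>0$, an open set $U\subset\mc^n$ and a compact set
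$E\subset U$, the mean value inequality for $|h|^p$ gives
\begin{equation}\label{eq:mean}
\max_E|h|^p\le C_{E,U}\int_U|h|^p,\qquad h\in\mathcal O(U).
\end{equation}

\begin{thm}[= Theorem \ref{thm:coarse}]
If a continuous function $\phi:D\to\mr$ has the multiple coarse $L^p$-estimate
property for some $p>0$, then $\phi$ is plurisubharmonic.
\end{thm}

\begin{proof}
Suppose not. By Lemma \ref{lem}(a), there are a disc $\Delta\Subset D$ and a
polynomial $g$ such that $\phi-\re g$ is negative on $\partial\Delta$ and
positive at some point of $\Delta$. We take this point as the origin. Choose a
smooth $\chi$, equal to $1$ near $0$, with compact support in $\{\phi>\re g\}$.
Put $f=\dbar\chi$ and $K=\supp f$.

The function $\log|z|^2$ is bounded on $K\cup\partial\Delta$ and equals
$-\infty$ at $0$. So if first $\tau>0$ and then $\delta>0$ are small enough,
the strictly plurisubharmonic function
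$$\psi=\tau\log(|z|^2+\delta^2)-\re g$$
satisfies $\phi+\psi>0$ on $K$ and $\phi+\psi<0$ on $\partial\Delta\cup\{0\}$.
By continuity, $\phi+\psi\ge\gamma$ on $K$ for some $\gamma>0$, and the set
$U=\{\phi+\psi<0\}$ is open.

The hypothesis, applied to the test pair $(f,m\psi)$, gives solutions of
$\dbar u_m=f$ with
$$\int_U|u_m|^p\le\int_D|u_m|^pe^{-m(\phi+\psi)}
\le C_me^{-m\gamma}\int_K|f|^p_{i\ddbar\psi}\longrightarrow0.$$
Since $U\cap K=\emptyset$, each $u_m$ is holomorphic on $U$. By
\eqref{eq:mean}, $u_m\to0$ uniformly on $\partial\Delta\cup\{0\}$. The
functions $\chi-u_m\in\mathcal O(D)$ thus tend to $0$ uniformly on
$\partial\Delta$ and to $1$ at the origin. This contradicts the maximum
principle on $\Delta$.
\end{proof}

\section{Plurisubharmonicity from $L^p$-extensions of holomorphic functions}

Both extension properties lead directly to Lemma \ref{lem}.

\begin{thm}[= Theorem \ref{thm:ext}]
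Let $\phi:D\to[-\infty,+\infty)$ be upper semi-continuous. If, for some $p>0$,
it has the optimal or the multiple coarse $L^p$-extension property, then $\phi$
is plurisubharmonic.
\end{thm}

\begin{proof}
Fix a holomorphic polynomial $g$.

\emph{The optimal case.} Put $W=e^{\phi-\re g}$. Let $P\Subset D$ be a cylinder
centered at a point $w$ with $\phi(w)>-\infty$, and let $f$ be as in Definition
\ref{def}(3). The estimate for $f$ shows that $\phi$ is finite almost
everywhere on $P$. The mean value inequality for $|fe^{-g/p}|^{p/2}$ and the
Cauchy--Schwarz inequality give
$$e^{-\re g(w)}\le\Big(\frac1{|P|}\int_P|fe^{-g/p}|^{p/2}\Big)^2
\le\frac1{|P|}\int_P|f|^pe^{-\phi}\cdot\frac1{|P|}\int_PW
\le\frac{e^{-\phi(w)}}{|P|}\int_PW.$$
Hence $W(w)$ is at most the mean of $W$ over $P$. This is also true when
$\phi(w)=-\infty$.

Given a disc $\Delta\Subset D$ centered at $w$, choose coordinates in which it
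lies in $\{z'=0\}$, and take $P=\Delta\times\{|z'|<s\}$ with $s$ small. By upper
semi-continuity, the functions $\sup_{|z'|\le s}W(\zeta,z')$ are bounded on
$\Delta$ and decrease to $W(\zeta,0)$ as $s\to0$. So $W(w)$ is at most the mean
of $W$ over $\Delta$, and Lemma \ref{lem}(b) applies.

\emph{The coarse case.} Let $\Delta\Subset D$ be a disc whose boundary lies in
the open set $U=\{\phi<\re g\}$. Take $w\in\Delta$ with $\phi(w)>-\infty$, let
$f_m$ be as in Definition \ref{def}(4), and put $h_m=f_me^{-mg/p}$. By the
maximum principle and \eqref{eq:mean},
$$e^{-m\re g(w)}=|h_m(w)|^p\le\max_{\partial\Delta}|h_m|^p
\le C\int_U|h_m|^p\le C\int_D|f_m|^pe^{-m\phi}\le CC_me^{-m\phi(w)},$$
with $C$ independent of $m$. Taking $m$-th roots and letting $m\to\infty$ gives
$\phi(w)\le\re g(w)$, and Lemma \ref{lem}(a) applies.
\end{proof}

\end{document}
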